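\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{introductiontheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cD}{\mathcal{D}}
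\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}

\title[Danielewski hypersurfaces in higher dimension]{Braid monodromy and the isomorphism problem for Danielewski hypersurfaces in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the isomorphism problem for the smooth affine hypersurfaces $x_1^2+\dots+x_n^2=p(t)$ with $n\geq 3$. We prove that the variety determines the roots of $p$ up to an affine transformation, with at most countably many exceptions, and that for these the ambiguity is finite.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are defined over $\CC$.

The \emph{Danielewski surfaces} $x^ky=p(t)$ became known as counterexamples to cancellation, and they have since served as a test case for the problem of deciding when two affine varieties are isomorphic. Daigle \cite{Dai03} proved that the surface $xy=p(t)$ determines $p$ up to a scalar and an affine change of the variable $t$. The case $k\geq2$ is due to Makar-Limanov \cite{ML01}, and wider classes of surfaces were classified by Dubouloz and Poloni \cite{DP09,Pol11}. For recent results on related families see \cite{CH26,Evd26}.

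The surface $xy=p(t)$ has a direct analogue in every dimension. For a finite set $R\subset\CC$ with $d\geq2$ elements put $p_R(t)=\prod_{r\in R}(t-r)$ and
\[
X_R=\left\{x_1^2+\dots+x_n^2=p_R(t)\right\}\subset\AA^{n+1}.
\]
These are the smooth fibres of the semiuniversal deformation of the $n$-dimensional singularity $A_{d-1}$. We call $R$ and $S$ \emph{equivalent} if an affine transformation of $\CC$ maps one onto the other. In that case $X_R\cong X_S$, and the problem is whether the converse holds. To our knowledge it has been open for all $n\geq3$.

The usual invariants say little here. By Kaliman and Zaidenberg \cite{KZ99}, the additive group actions on $X_R$ generate an infinitely transitive group, so the Makar-Limanov invariant is trivial. Symplectic topology can distinguish diffeomorphic affine varieties, as Seidel and Smith showed \cite{SS05}, but for fixed $n$ and $d$ all the $X_R$ are symplectomorphic. Hodge theory is useful when $n$ is odd. When $n$ is even the Hodge structure does not depend on $R$. There remains the cohomology class of the volume form, an invariant used by Dubouloz and Finston \cite{DF14} for exotic affine spheres. It leaves finitely many possibilities for $R$, but it fails to determine even a general $R$ (see Example \ref{ex:periods}).

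Our approach is to compare the symplectic \emph{monodromy} of two families of such varieties. Khovanov and Seidel \cite{KS02} proved that the braid group acts faithfully on $X_R$ up to symplectic isotopy, by means of the $\mathrm{SO}(n)$-invariant Lagrangian spheres lying over arcs in the $t$-line. We use the same spheres to show that an isomorphism of one-parameter families preserves which roots collide, and how fast. An isomorphism between two single varieties spreads out to a non-trivial family as soon as $R$ has a transcendental modulus.

Say that $R$ is \emph{arithmetic} if it is equivalent to a subset of $\Qbar$. Up to equivalence there are countably many arithmetic sets. We prove:

\begin{introductiontheorem}[= Theorem \ref{thm:main}]
Let $n\geq3$ and let $R\subset\CC$ be a finite set with $d\geq2$ elements.
\begin{enumerate}
\item If $R$ is not arithmetic, then $X_R\cong X_S$ if and only if $S$ is equivalent to $R$.
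\item The same holds for every $R$ if $n$ is odd and $d$ is either even or equal to $3$.
\item For every $R$, the sets $S$ with $X_S\cong X_R$ form finitely many equivalence classes.
\end{enumerate}
\end{introductiontheorem}

The main part is (1). The other two follow from periods and the classical Torelli theorem. The theorem stops short of a complete classification in one respect: for arithmetic sets not covered by (2), we do not know whether the finite ambiguity in (3) really occurs.

The paper is organized as follows. Section \ref{sec:prelim} gathers what we need about Floer cohomology and about colliding points in the plane. In Section \ref{sec:hypersurfaces} we describe the topology, the periods and the braid monodromy of $X_R$. In Section \ref{sec:iso} we compare isomorphic families and prove the theorem.

\section{Preliminary results}\label{sec:prelim}

Our reference for Fukaya categories is \cite{Sei08}, whose conventions we follow.

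\subsection{Lagrangian spheres in Stein manifolds}

Let $X$ be a complex manifold of dimension $n\geq3$ with a nowhere vanishing holomorphic $n$-form $\Omega$.

\begin{definition}
A \emph{potential} on $X$ is a smooth, proper, strictly plurisubharmonic function $\varphi$ that is bounded below and has compact critical set. It defines the forms $\lambda_\varphi=-d^c\varphi$ and $\omega_\varphi=d\lambda_\varphi$, and its large sublevel sets are Liouville domains.

A \emph{sphere} in $(X,\varphi)$ is a Lagrangian submanifold $L$ diffeomorphic to $S^n$, together with a grading, that is, a continuous function $\alpha\colon L\to\RR$ such that $2\pi\alpha$ is an argument of $\Omega^2$ on the tangent spaces of $L$. The shift $L[1]$ has grading $\alpha-1$.
\end{definition}

We take coefficients in $\FF=\ZZ/3$. It will matter that this field is finite. Let $\cD=\cD(X,\varphi)$ be the split-closed derived Fukaya category of closed exact Lagrangian submanifolds, and write $\Hom^j(E,E')=\Hom(E,E'[j])$. We use the following facts.

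\begin{itemize}
\item[(F1)] \cite[Chapter II]{Sei08} The category $\cD$ is triangulated, and $\bigoplus_j\Hom^j(E,E')$ is finite-dimensional. For two spheres this space is the Floer cohomology $\HF^*(L,L')$. Its Euler characteristic is $\pm L\cdot L'$, it vanishes if $L\cap L'=\emptyset$, and $\HF^*(L,L)\cong H^*(L,\FF)$. Spheres that are isotopic through spheres are isomorphic in $\cD$.

\item[(F2)] \cite[Section 5 and Corollary 17.17]{Sei08} A framed sphere $V$, for instance a vanishing cycle, defines an exact autoequivalence $T_V$ of $\cD$ with exact triangles
\[
\Hom^*(V,E)\otimes V\to E\to T_VE .
\]
If $\tau_V$ is the graded Dehn twist along $V$, then $\tau_V(L)\cong T_VL$ for every sphere $L$.

\item[(F3)] \cite[Lemma 7.2]{AS10} If two spheres lie in a Liouville subdomain, their Floer cohomology can be computed in that subdomain.

\item[(F4)] \cite{AS10} Let $\Delta\cong\RR^n$ be a properly embedded Lagrangian submanifold such that $\lambda_\varphi|_\Delta$ has compact support. Then $\Delta$ is an object of the wrapped Fukaya category, so $\HF^*(\Delta,-)$ is a cohomological functor on $\cD$. Its value on a sphere $L$ has Euler characteristic $\pm\Delta\cdot L$, and is zero if $\Delta\cap L=\emptyset$.
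\end{itemize}

\subsection{Changing the potential}

The next lemma is a version with parameters of a standard comparison between Stein structures; compare \cite{EG91,SS05}.

\begin{lemma}\label{lem:potential}
Let $\cX\to\RR/\ZZ$ be a smooth family of complex manifolds $X_\theta$ with holomorphic volume forms $\Omega_\theta$. Let $\varphi,\varphi'\colon\cX\to[0,\infty)$ be smooth proper functions restricting to potentials on the fibres, and let $Z\subset\cX$ be compact. Then there is a smooth family of diffeomorphisms $m_\theta$ of $X_\theta$, $\theta\in\RR/\ZZ$, isotopic to the identity, such that:
\begin{enumerate}
\item if $K\subset Z$ is a sphere in $(X_\theta,\varphi')$, then $m_\theta(K)$ is a sphere in $(X_\theta,\varphi)$, whose grading depends continuously on $(\theta,K)$ and is compatible with shifts;
\item for any two such spheres $K,K'$ in $X_0$ there is a graded isomorphism $\HF^*(m_0(K),m_0(K'))\cong\HF^*(K,K')$.
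\end{enumerate}
\end{lemma}

\begin{proof}
Choose $a$ larger than $\max_Z\varphi'$ and than the critical values of $\varphi'|_{X_0}$. Choose $b$ such that $\varphi<b$ on $W=\{\varphi'\leq a\}$. Let $h$ be a smooth convex function with $h=0$ on $(-\infty,b]$ and $h'=1$ on $[b+1,\infty)$. Let $\chi$ be a compactly supported smooth function on $\cX$, equal to $1$ on $\{\varphi\leq b+2\}$. For a large constant $C$ the function
\[
\psi=\chi\varphi'+C\,h(\varphi)
\]
is strictly plurisubharmonic on every fibre. It equals $\varphi'$ on $W$, and $\psi-C\varphi$ is constant outside a compact set.

The functions $\psi_s=(1-s)\psi+sC\varphi$, $s\in[0,1]$, are fibrewise potentials, and $\partial_s\lambda_{\psi_s}$ has compact support. Moser's method gives compactly supported diffeomorphisms $m^s_\theta$, smooth in $(s,\theta)$, with $m^0_\theta=\mathrm{id}$ and $(m^s_\theta)^*\omega_{\psi_s}=\omega_\psi$. Put $m_\theta=m_\theta^1$.

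All the forms $\omega_{\psi_s}$ are K\"ahler for the same complex structure. Hence $\Omega_\theta$ does not vanish on $m_\theta^s(K)$, and the grading of $K$ extends continuously in $s$. This gives (1). By (F3), applied to $W\cap X_0$, the groups $\HF^*(K,K')$ are the same for $\varphi'$ and for $\psi$. The map $m_0$ is a compactly supported graded symplectomorphism from $\omega_\psi$ to $C\omega_\varphi$, which gives (2).
\end{proof}

\subsection{Clusters}

Let $I=\{1,\dots,d\}$, and let $\Conf_d$ be the space of $d$-element subsets of $\CC$. A \emph{degeneration} is a tuple $r=(r_1,\dots,r_d)$ of distinct germs of meromorphic functions at $z=0$. We borrow the language of clusters from \cite{DDMM23}.

\begin{definition}
The \emph{depth} of a subset $A\subseteq I$ with $|A|\geq2$ is
\[
\delta(A)=\min\{\ord(r_i-r_j)\mid i,j\in A,\ i\neq j\}.
\]
The subset is a \emph{cluster} if $\ord(r_i-r_k)<\delta(A)$ for all $i\in A$ and $k\notin A$. A cluster other than $I$ is \emph{proper}.
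\end{definition}

Two clusters are nested or disjoint. For a proper cluster $A$, let $A^+$ be the smallest cluster strictly containing it, and put $a_A=\delta(A)-\delta(A^+)>0$. Then
\begin{equation}\label{eq:orders}
\ord(r_i-r_j)=\delta(I)+\sum_{A\text{ proper},\ i,j\in A}a_A .
\end{equation}
We call $r$ \emph{normalized} if the $r_i$ are holomorphic at $0$ and $\delta(I)=0$.

\begin{lemma}\label{lem:braid}
Let $r$ be normalized and let $\varepsilon>0$ be small. There are closed round discs $D_A$, indexed by the clusters and nested or disjoint as the clusters are, such that $r_i(\varepsilon)$ lies in the interior of $D_A$ for $i\in A$ and outside $D_A$ for $i\notin A$. Let $\beta_A$ be the loop in $\Conf_d$ that rotates the points of $D_A$ once anticlockwise about its centre. The $\beta_A$ commute in the fundamental group, and the loop $\theta\mapsto r(\varepsilon e^{2\pi \mathrm{i}\theta})$ has class
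\[
\mu=\prod_{A\text{ proper}}\beta_A^{a_A}.
\]
\end{lemma}

\begin{proof}
Let $c_A$ be the common part of degree less than $\delta(A)$ of the Taylor series of the $r_i$, $i\in A$. Each cluster $A$ is partitioned into its maximal proper subclusters and some singletons. Taking successive differences of the $c_A$ we can write
\[
r_i(z)=\sum_{A\ni i}e_{A,i}(z)\,z^{\delta(A)},
\]
where $e_{A,i}$ is holomorphic and depends only on the part of $A$ containing $i$. Different parts give different values $e_{A,i}(0)$. Let $D_A$ have centre $c_A(\varepsilon)$ and radius $M\varepsilon^{\delta(A)}$, where $M>\max|e_{A,i}(0)|$. For small $\varepsilon$ these discs have the required properties.

Replacing $e_{A,i}(z)$ by $e_{A,i}(\varepsilon+s(z-\varepsilon))$, $s\in[0,1]$, gives a homotopy of based loops, so we may freeze the $e_{A,i}$ at $z=\varepsilon$. Consider the torus with a coordinate $\zeta_B\in S^1$ for each proper cluster $B$, and map it to $\Conf_d$ by
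\[
(\zeta_B)\longmapsto\Big\{\sum_{A\ni i}e_{A,i}(\varepsilon)\,\varepsilon^{\delta(A)}\prod_{A\subseteq B\neq I}\zeta_B\ \Big|\ i\in I\Big\}.
\]
The coordinate circles map to the loops $\beta_B$, and the frozen loop is the image of $\zeta_B=e^{2\pi \mathrm{i}a_B\theta}$.
\end{proof}

\section{Danielewski hypersurfaces}\label{sec:hypersurfaces}

From now on $n\geq3$ and $d\geq3$.

\subsection{Definition and basic properties}

\begin{definition}
Let $R=\{r_1,\dots,r_d\}\in\Conf_d$ and $p=p_R$. The \emph{Danielewski hypersurface} associated to $R$ is
\[
X_R=\{x_1^2+\dots+x_n^2=p(t)\}\subset\AA^{n+1}.
\]
We denote by $\Omega_R$ the residue along $X_R$ of $dx_1\wedge\dots\wedge dx_n\wedge dt/(\sum x_i^2-p(t))$.
\end{definition}

An \emph{arc} is a smoothly embedded segment $\gamma\subset\CC$ that meets $R$ exactly in its two endpoints. A \emph{chain} through $k$ points of $R$ consists of $k-1$ arcs that join them in succession, meet only at common endpoints, and leave these in different directions. For a path $\gamma$ put
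\[
L_\gamma=\{(yu,t)\mid t\in\gamma,\ y^2=p(t),\ u\in S^{n-1}\subset\RR^n\}\subset X_R .
\]
If $\gamma$ is an arc, then $L_\gamma$ is an embedded $n$-sphere, Lagrangian for the standard K\"ahler form \cite[Section 6]{KS02}. Polar coordinates give
\begin{equation}\label{eq:omega}
\Omega_R|_{L_\gamma}=\pm\tfrac12\,y^{n-2}\,dt\wedge\mathrm{vol}_{S^{n-1}}.
\end{equation}

For $A\subseteq I$ let $\Lambda_A$ be the $\ZZ/2$-vector space of subsets of $A$ of even cardinality.

\begin{lemma}\label{lem:topology}
\begin{enumerate}
\item $X_R$ has the homotopy type of a bouquet of $d-1$ spheres of dimension $n$. The spheres over a chain through $R$ form a basis of $H_n(X_R,\ZZ)$, and consecutive ones meet transversally in one point.
\item $H_n(X_R,\ZZ/2)=\Lambda_I$, where an arc from $r_i$ to $r_j$ gives the class $\{i,j\}$.
\item If $n$ is even, then $H_n(X_R,\ZZ)$ is, up to the sign of the form, the root lattice $A_{d-1}\subset\ZZ^d$. An arc from $r_i$ to $r_j$ gives the root $e_j-e_i$.
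\item Every nowhere vanishing regular $n$-form on $X_R$ is a constant multiple of $\Omega_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the classical description of the Milnor fibre of $A_{d-1}$, see \cite{AGV88}. Sweeping the spheres $\sqrt{p(t)}\,S^{n-1}$ along paths defines a homomorphism $H_1(\CC,R;\ZZ/2)\to H_n(X_R,\ZZ/2)$. If $n$ is even, the antipodal map preserves the orientation of $S^{n-1}$, so the same construction works over $\ZZ$. These maps are isomorphisms by (1). For even $n$, every $e_j-e_i$ is the class of a Lagrangian sphere and so has square $(-1)^{n/2}\,2$, which determines the form. This proves (2) and (3). An invertible regular function on a simply connected variety is constant, whence (4).
\end{proof}

\subsection{Periods}

Let $f\colon X_S\to X_R$ be an isomorphism. By Lemma \ref{lem:topology}(1) we have $|S|=|R|$. Once $R$ and $S=\{s_1,\dots,s_d\}$ are numbered, $f$ induces an automorphism $f_*$ of $\Lambda_I$.

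\begin{proposition}\label{prop:even}
Let $n$ be even. Then $S$ can be numbered so that $f_*$ is the identity. For a given $R$ there are finitely many possibilities for $S$ up to equivalence.
\end{proposition}

\begin{proof}
Every isometry of $A_{d-1}$ is a permutation of the coordinates up to sign. So we can number $S$ in such a way that $f$ acts on this lattice as $\pm1$, which gives the first claim.

Let $P$ and $Q$ be primitives of $p_R^{(n-2)/2}$ and $p_S^{(n-2)/2}$. By Lemma \ref{lem:topology}(4) and \eqref{eq:omega} there is $c\neq0$ such that
\[
P(r_j)-P(r_i)=c\,\big(Q(s_j)-Q(s_i)\big)\qquad\text{for all }i,j .
\]
Hence, for a suitable constant $c'$, the polynomial $cQ+c'$ has the same degree and the same critical values as $P$. There are finitely many coverings of $\PP^1$ with given degree and branch points. So there are finitely many such polynomials up to an affine change of $t$. Since $n\geq4$, the set of critical points of $cQ+c'$ is $S$.
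\end{proof}

\begin{proposition}\label{prop:odd}
Let $n$ be odd and suppose that $S$ is not equivalent to $R$. Then $d$ is odd and $d\geq5$. Moreover, for suitable numberings, there is a M\"obius transformation $g$ with
\[
g(s_1)=\infty,\qquad g(\infty)=r_1,\qquad g(s_j)=r_j\quad(j\geq2),
\]
and $f_*\{1,j\}=I\setminus\{j\}$ for all $j\geq2$.
\end{proposition}

\begin{proof}
Write $X^{(n)}=X_R$ to record the dimension. The divisor $\{x_1+\mathrm{i}x_2=0\}$ is isomorphic to $X^{(n-2)}\times\AA^1$, and its complement is isomorphic to $\CC^*\times\AA^{n-1}$. The Gysin sequence therefore gives an isomorphism of integral mixed Hodge structures $H^{n-2}(X^{(n-2)})(-1)\cong H^n(X^{(n)})$. Repeating this, we identify $H^n(X_R)$, up to a Tate twist, with the first cohomology of the curve $C^\circ_R=\{y^2=p_R(t)\}$.

The dual isomorphism sends $L_\gamma$ to the circle over $\gamma$, up to sign, and commutes with monodromy. In each dimension the half twist along $\gamma$ acts by the Picard--Lefschetz formula $\xi\mapsto\xi\pm(\xi\cdot L_\gamma)L_\gamma$, with a sign depending only on the dimension. So the two intersection forms agree up to a sign depending only on $n$.

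Let $C_R$ be the smooth completion of $C_R^\circ$. By the above, $f$ induces an isomorphism of polarized Hodge structures $H_1(C_S)\to H_1(C_R)$. The curves are elliptic or hyperelliptic, so by the Torelli theorem it is induced by an isomorphism $\psi\colon C_S\to C_R$.

Suppose that $d$ is even, so that each curve has two points $\infty^\pm$ at infinity. The extension class of the mixed Hodge structure $H^1(C^\circ_R)$ is the class of $\infty^+-\infty^-$ in the Jacobian \cite{Car80}. After possibly exchanging the two points on one curve, we get
\[
\psi(\infty^+)-\psi(\infty^-)\sim\infty^+-\infty^- .
\]
In genus one we compose $\psi$ with a translation so that $\psi(\infty^-)=\infty^-$, and then $\psi(\infty^+)=\infty^+$. In higher genus $\psi$ commutes with the hyperelliptic involutions, so $2\psi(\infty^+)\sim2\infty^+$. As $\infty^+$ is not a Weierstrass point, again $\psi(\infty^\pm)=\infty^\pm$. In both cases $t\circ\psi$ is an affine function of $t$. Then $S$ is equivalent to $R$, contrary to the assumption.

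So $d$ is odd, and each curve has one point at infinity. If $d=3$, a translation arranges $\psi(\infty)=\infty$, and we reach the same contradiction. Hence $d\geq5$, and $\psi$ descends to a M\"obius transformation $g$ taking $S\cup\{\infty\}$ to $R\cup\{\infty\}$. It does not fix $\infty$, so we can number the points as stated. Finally, $H_1(C_R,\ZZ/2)$ is the space of even subsets of $R\cup\{\infty\}$ modulo complements. The class $\{s_1,s_j\}$ maps to $\{\infty,r_j\}$, whose complement is $R\setminus\{r_j\}$.
\end{proof}

\subsection{The action of the braid group}\label{sec:action}

We give $X_R$ the function $\varphi=|x|^2+|t|^2$ and the form $\Omega_R$. At a critical point of $\varphi$ we have $(\bar x,\bar t)=c\,(2x,-p'(t))$ for some $c\in\CC$. Either $x=0$ and $t\in R$, or $|c|=1/2$. In the second case $2|t|=|p'(t)|$ and $|x|^2=|p(t)|$. Since $d\geq3$, the critical points stay in a bounded set when $R$ stays in a compact subset of $\Conf_d$. Over such a subset the $X_R$ are thus the completions of the fibres of a bundle of Liouville domains.

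Consequently a sphere $L\subset X_R$ extends to a smooth family of spheres over any loop $\beta$ in $\Conf_d$ based at $R$. Up to isotopy through spheres, the last member of such a family depends only on $L$ and on the homotopy class of $\beta$. We denote it by $\beta L$.

The anticlockwise half twist along an arc $\gamma$ is a meridian of the discriminant, with vanishing cycle $L_\gamma$. It acts as the Dehn twist along $L_\gamma$ \cite[Section 6]{KS02}. This also holds with gradings, because $\Omega_R$ extends to a volume form on the smooth locus of the nodal fibre.

Let $D\subset\CC$ be a closed round disc containing $k\geq2$ points of $R$, all in its interior. Let $\beta_D$ be the loop that rotates these points once anticlockwise about the centre. Let $\cD_D\subseteq\cD(X_R,\varphi)$ be the thick subcategory generated by the spheres $L_\gamma$ with $\gamma\subset D$. Its objects are the direct summands of iterated extensions of shifts of these spheres. If $D$ and $D'$ are disjoint, then by (F1) there are no non-zero morphisms between $\cD_D$ and $\cD_{D'}$, in either direction.

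Part (3) of the next lemma is a case of Seidel's computation of the graded monodromy of a weighted homogeneous singularity \cite{Sei00}.

\begin{lemma}\label{lem:twist}
There is an exact autoequivalence $T_D$ of $\cD$ such that:
\begin{enumerate}
\item $T_DL\cong\beta_DL$ for every sphere $L$;
\item every object $E$ has a morphism $E\to T_DE$ whose cone is an iterated extension of shifts of spheres $L_\gamma$ with $\gamma\subset D$, and which is an isomorphism if $\Hom^*(L_\gamma,E)=0$ for all such $\gamma$;
\item $T_DL_\gamma\cong L_\gamma[-2-(n-2)k]$ for every arc $\gamma\subset D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The braid $\beta_D$ is a product of $k(k-1)$ anticlockwise half twists along the arcs of a chain in $D$. Let $T_D$ be the corresponding product of the functors $T_{L_\gamma}$. Then (1) and (2) follow from (F2) and the octahedral axiom.

For (3), rotate $\gamma$ together with the disc. By \eqref{eq:omega}, the argument of $\Omega_R^2$ on $L_\gamma$ is that of $p(t)^{n-2}dt^2$. During the rotation $dt$ winds once around $0$. The factor $t-r_i$ winds once if $r_i\in D$, and has winding number zero otherwise. So the sphere returns to itself with its grading increased by $2+(n-2)k$.
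\end{proof}

\begin{lemma}\label{lem:support}
Let $A=\{i\mid r_i\in D\}$. If a sphere $L$ belongs to $\cD_D$, then its class modulo $2$ lies in $\Lambda_A$.
\end{lemma}

\begin{proof}
Let $j\notin A$. Choose an embedded ray $\rho$ from $r_j$ to infinity that avoids $D$ and the other points of $R$, and that is eventually a gradient line of $|p(t)|+|t|^2$. Then $\Delta=L_\rho$ is a Lagrangian copy of $\RR^n$. The form $\lambda_\varphi|_\Delta$ is the pull-back of $-d^c(|p(t)|+|t|^2)|_\rho$, so it has compact support.

By (F4), the functor $\HF^*(\Delta,-)$ vanishes on the generators of $\cD_D$, and hence on $L$. Thus $\Delta\cdot L=0$. On the other hand, $\Delta\cdot L$ is odd exactly when $j$ belongs to the class of $L$ in $\Lambda_I$. This is seen on the basis given by a chain through $R$ that meets $\rho$ only at $r_j$.
\end{proof}

\subsection{The monodromy of a degeneration}

We now show that the clusters of a degeneration can be read off from the degrees of the groups $\HF^*(L,\mu^kL)$ as $k$ grows.

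\begin{notation}\label{not:slopes}
Let $r$ be a normalized degeneration, and let $\varepsilon$, $D_A$, $\beta_A$ and $\mu$ be as in Lemma \ref{lem:braid}. We work in $\cD=\cD(X_{r(\varepsilon)},\varphi)$. For a proper cluster $A$ write
\[
T_A=T_{D_A},\qquad\cD_A=\cD_{D_A},\qquad w_A=2+(n-2)|A|,
\]
and put $\cD_I=\cD$. The \emph{slope} of a cluster $A$ is
\[
\sigma(A)=\sum_{A\subseteq B\neq I}a_Bw_B .
\]
Thus $\sigma(I)=0$, and $\sigma(A)>\sigma(B)$ whenever $A\subsetneq B$. Finally, let $\nu_A=\prod_{B\subsetneq A}T_B^{a_B}$, the product over clusters being taken in a fixed order.
\end{notation}

By Lemmas \ref{lem:braid} and \ref{lem:twist}(1), the result of applying a product of the $T_B$ to a \emph{sphere} does not depend on the order of the factors. In particular $\mu^kL\cong\prod_BT_B^{ka_B}L$, in any order.

\begin{proposition}\label{prop:upper}
Let $A$ be a cluster, $\gamma\subset D_A$ an arc and $V=L_\gamma$. There is a constant $C$ such that
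\[
\Hom^j(V,\mu^kV)=0\qquad\text{for all }k\geq0\text{ and }j<k\sigma(A)-C .
\]
\end{proposition}

\begin{proof}
Apply first the factors $T_B$ with $B$ containing $A$ or disjoint from $A$. By Lemma \ref{lem:twist},
\begin{equation}\label{eq:upper}
\mu^kV\cong\Big(\prod_{B\subsetneq A}T_B^{ka_B}V\Big)[-k\sigma(A)] .
\end{equation}
For a finite set $\cP$ of objects, let $[\cP]$ be the class of iterated extensions of objects $P[-j]$ with $P\in\cP$ and $j\geq0$.

We claim that for each proper cluster $B$ and each finite $\cP$ there is a finite $\cP'$ such that $T_B^l[\cP]\subseteq[\cP']$ for all $l\geq0$. Indeed, let $N_P$ be the cone of $P\to T_BP$. It is an iterated extension of finitely many shifted spheres over arcs in $D_B$. Let $\cP'$ consist of $\cP$ and of all these shifted spheres. The object $T_B^lP$ is an iterated extension of $P,N_P,T_BN_P,\dots,T_B^{l-1}N_P$. Each of these lies in $[\cP']$ by Lemma \ref{lem:twist}(3), which proves the claim.

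Apply the claim once for each $B\subsetneq A$. It shows that the object in parentheses in \eqref{eq:upper} lies in $[\cP]$ for a finite set $\cP$ independent of $k$. By (F1) there is a $C$ such that $\Hom^j(V,-)$ vanishes on $[\cP]$ for $j<-C$.
\end{proof}

The converse holds for arbitrary spheres, not only for those over arcs. Step 2 of the proof adapts Seidel's argument for split-generation \cite[Corollary 5.8]{Sei08}.

\begin{proposition}\label{prop:lower}
Let $L$ be a sphere. Assume that there are real numbers $\sigma$ and $C$ such that
\[
\Hom^j(L,\mu^kL)=0\qquad\text{for all }k\geq0\text{ and }j<k\sigma-C .
\]
Then $L\in\cD_A$ for some cluster $A$ with $\sigma(A)\geq\sigma$.
\end{proposition}

\begin{proof}
Let $A$ be a minimal cluster with $L\in\cD_A$, and suppose that $\sigma(A)<\sigma$.

\smallskip
\textit{Step 1. There are arbitrarily large $k$ with $\mu^kL\cong\nu_A^kL[-k\sigma(A)]$.}
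This is clear if $A=I$, so let $A$ be proper. The autoequivalence
\[
F=\Big(\prod_{A\subseteq B\neq I}T_B^{a_B}\Big)[\sigma(A)]
\]
fixes every sphere over an arc in $D_A$ up to isomorphism, by Lemma \ref{lem:twist}(3). There is a finite sequence $P_1,\dots,P_l$ of shifts of such spheres such that $L$ is a direct summand of an iterated extension of $P_1,\dots,P_l$, each used once and in this order.

All morphism sets in $\cD$ are finite, because $\FF$ is finite. So there are finitely many such extensions, and each has finitely many direct summands up to isomorphism. The functor $F$ permutes the resulting finite set of isomorphism classes. Hence $F^kL\cong L$ for all sufficiently divisible $k$. The functors $T_B$ with $B\cap A=\emptyset$ fix $L$ by Lemma \ref{lem:twist}(2), and the claim follows.

\smallskip
\textit{Step 2. The sphere $L$ belongs to a smaller cluster.}
For large $k$ as in Step 1 we have $k\sigma(A)<k\sigma-C$, so
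\[
\Hom^0(L,\nu_A^kL)\cong\Hom^{k\sigma(A)}(L,\mu^kL)=0 .
\]
Let $B_1,\dots,B_m$ be the maximal clusters strictly contained in $A$. By Lemma \ref{lem:twist}(2) there is a morphism $L\to\nu_A^kL$ whose cone $N$ is an iterated extension of objects of the categories $\cD_{B_i}$. These categories are mutually orthogonal, so $N=\bigoplus N_i$ with $N_i\in\cD_{B_i}$.

The morphism $L\to\nu_A^kL$ is zero, so $L[1]$ is a direct summand of $N$. As $\Hom^0(L,L)=\FF$, it follows that $m\geq1$ and that $L[1]$ is a direct summand of one of the $N_i$. This contradicts the minimality of $A$.
\end{proof}

\section{Isomorphisms between Danielewski hypersurfaces}\label{sec:iso}

In this section we prove the main theorem. We first show by an example that it does not follow from periods.

\begin{example}\label{ex:periods}
Let $n=4$ and $R_\lambda=\{0,1,\lambda\}$. By \eqref{eq:omega}, the ratio of the periods of the volume form is
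\[
\rho(\lambda)=\frac{\int_0^\lambda t(t-1)(t-\lambda)\,dt}{\int_0^1t(t-1)(t-\lambda)\,dt}=\frac{\lambda^3(2-\lambda)}{2\lambda-1}.
\]
This rational function has degree $4$. It commutes with the action of the symmetric group $\mathfrak S_3$ that renumbers the three points, since $0,1,\rho(\lambda)$ are the normalized critical values of a primitive of $p_{R_\lambda}$.

So for transcendental $\lambda$ there are three other values $\lambda'$ with $\rho(\lambda')=\rho(\lambda)$, and none of the $R_{\lambda'}$ is equivalent to $R_\lambda$. The four varieties are symplectomorphic and have the same Hodge structure and the same periods up to scale. By Theorem \ref{thm:main} they are pairwise non-isomorphic.
\end{example}

\begin{proposition}\label{prop:families}
Let $r$ and $s$ be degenerations. Let $f_z\colon X_{s(z)}\to X_{r(z)}$ be isomorphisms depending holomorphically on $z$ in a punctured neighbourhood of $0$, and let $f_*$ be the induced automorphism of $\Lambda_I$. Then there is an inclusion-preserving bijection $A'\mapsto A$ from the clusters of $s$ to those of $r$ such that
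\[
f_*\Lambda_{A'}=\Lambda_A,\qquad|A'|=|A|,\qquad a_{A'}(s)=a_A(r),
\]
the last equality being for proper clusters.
\end{proposition}

\begin{proof}
Replacing $z$ by $z^2$ doubles all depths, so we may assume that they are even. With $\delta=\delta(I)$, the substitution $t\mapsto r_1+z^\delta t$, $x\mapsto z^{d\delta/2}x$ then normalizes $r$. We normalize $s$ in the same way. Primes will denote the objects attached to $s$.

By Lemma \ref{lem:topology}(4) we have $\Omega_{s(z)}=u(z)\,f_z^*\Omega_{r(z)}$ for a nowhere vanishing function $u$. Fix a small $\varepsilon$, and let $e$ be $-2$ times the winding number of $u$ along $|z|=\varepsilon$. Use $f$ to identify the two families over this circle. We get one family $X_\theta$, $\theta\in\RR/\ZZ$, with two potentials $\varphi,\varphi'$ and two volume forms $\Omega$ and $\Omega'=u\Omega$.

\smallskip
\textit{Step 1. Transferring a sphere from $s$ to $r$.}
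Let $A'$ be a cluster of $s$ and $\gamma\subset D_{A'}$ an arc. Extend the motion of the points $s_i(\varepsilon e^{2\pi\mathrm{i}\theta})$, $\theta\geq0$, to an isotopy of $\CC$ supported in a fixed disc. It moves $\gamma$ through arcs $\gamma_\theta$. The $K_\theta=L_{\gamma_\theta}$, graded continuously, are spheres for $(\varphi',\Omega')$. They all lie in one compact subset $Z$ of the total space, and $K_k\cong\mu'^kK_0$.

Subtracting from their gradings a continuous determination of $\frac1{2\pi}\arg u^2$, we grade them with respect to $\Omega$. After $k$ turns this correction has added the shift $[-ke]$. Now apply Lemma \ref{lem:potential} and put $L=m_0(K_0)$. The $m_\theta(K_\theta)$ form a smooth family of spheres for $(\varphi,\Omega)$, so they compute $\mu^kL$. Lemma \ref{lem:potential}(2) gives
\[
\Hom^j(L,\mu^kL)\cong\Hom^{j-ke}(K_0,\mu'^kK_0).
\]
By Proposition \ref{prop:upper}, applied to $s$, this vanishes for $j<k(\sigma'(A')+e)-C$. By Proposition \ref{prop:lower}, applied to $r$, we get $L\in\cD_A$ for a cluster $A$ of $r$ with
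\begin{equation}\label{eq:slope}
\sigma(A)\geq\sigma'(A')+e .
\end{equation}
Enlarging $A$, we may assume that it is maximal among the clusters satisfying \eqref{eq:slope}.

\smallskip
\textit{Step 2. There is a cluster $A$ satisfying \eqref{eq:slope} with $f_*\Lambda_{A'}\subseteq\Lambda_A$.}
Apply Step 1 to each arc of a chain in $D_{A'}$ through the points indexed by $A'$. The maps $m_0$ are isotopic to the identity, so the classes of the resulting spheres span $f_*\Lambda_{A'}$. For the same reason consecutive spheres have intersection number $\pm1$, and hence non-zero Floer cohomology.

Distinct maximal clusters satisfying \eqref{eq:slope} are disjoint, so their categories are orthogonal. Therefore all these spheres lie in the same $\cD_A$. If $A$ is proper the inclusion follows from Lemma \ref{lem:support}, and if $A=I$ it is trivial.

\smallskip
\textit{Step 3. Conclusion.}
Apply Step 2 to $f^{-1}$, for which $e$ becomes $-e$, and to the cluster $A$. We find a cluster $A''$ of $s$ with
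\[
\Lambda_{A'}\subseteq f_*^{-1}\Lambda_A\subseteq\Lambda_{A''},\qquad\sigma'(A'')\geq\sigma(A)-e\geq\sigma'(A').
\]
The inclusions give $A'\subseteq A''$, and then the inequalities force $A'=A''$. Hence $f_*\Lambda_{A'}=\Lambda_A$ and $\sigma(A)=\sigma'(A')+e$.

By symmetry $A'\mapsto A$ is a bijection. It preserves inclusions, and it preserves cardinalities because $\dim\Lambda_A=|A|-1$. Finally, $a_A=(\sigma(A)-\sigma(A^+))/w_A$, and $w_A$ depends only on $|A|$.
\end{proof}

It remains to place a given isomorphism in a family.

\begin{theorem}\label{thm:main}
Let $n\geq3$ and let $R\subset\CC$ be a finite set with $d\geq2$ elements.
\begin{enumerate}
\item If $R$ is not arithmetic, then $X_R\cong X_S$ if and only if $S$ is equivalent to $R$.
\item The same holds for every $R$ if $n$ is odd and $d$ is either even or equal to $3$.
\item For every $R$, the sets $S$ with $X_S\cong X_R$ form finitely many equivalence classes.
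\end{enumerate}
\end{theorem}

\begin{proof}
Equivalent sets give isomorphic varieties, by an affine change of $t$ and a rescaling of $x$. The $n$-th Betti number determines $d$, and all sets with two elements are equivalent. So we may assume $d\geq3$. Parts (2) and (3) then follow from Propositions \ref{prop:even} and \ref{prop:odd}. For (3) with $n$ odd, note that the class of $S$ is determined by the point $g(\infty)\in R$.

To prove (1), let $R$ be non-arithmetic and let $f\colon X_S\to X_R$ be an isomorphism. Write $f$ and $f^{-1}$ by polynomials. Choose a finitely generated $\Qbar$-subalgebra $\cO\subset\CC$ that contains the $r_i$, the $s_i$ and the inverses of the $r_i-r_j$ and $s_i-s_j$, and over which $f$ and $f^{-1}$ are defined and mutually inverse.

Then $V=\Spec(\cO\otimes_{\Qbar}\CC)$ is an irreducible complex variety. An element of $\cO$ defines a constant function on $V$ if and only if it is an algebraic number. For each $v\in V(\CC)$ we have an isomorphism $f_v\colon X_{s(v)}\to X_{r(v)}$, and one of these is $f$. Since $V(\CC)$ is connected, all the $f_v$ induce the same automorphism $f_*$ of $\Lambda_I$.

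Consider a morphism from a smooth affine curve to $V$, and a point at infinity of that curve. They give two degenerations $r$ and $s$ to which Proposition \ref{prop:families} applies. We call such a datum a \emph{place}. Any two points of $V$ lie on an irreducible curve, and a unit on a curve is constant if it has order zero at every point at infinity. Therefore:
\begin{equation}\label{eq:units}
\text{a unit of $\cO$ with order zero at every place is an algebraic number.}
\end{equation}

\smallskip
\textit{The case of odd $n$.}
Suppose that $S$ is not equivalent to $R$, and number the sets as in Proposition \ref{prop:odd}. Assume that at some place the index $1$ lies in a proper cluster $A'$ of $s$. The corresponding cluster $A$ of $r$ contains $I\setminus\{j\}$ for every $j\in A'\setminus\{1\}$. Thus $|A'|=|A|\geq d-1\geq4$. So there are at least two such $j$, and $A=I$. This contradicts $|A|=|A'|<d$.

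By \eqref{eq:orders}, the ratios $(s_j-s_1)/(s_2-s_1)$ therefore have order zero at every place. By \eqref{eq:units} they are algebraic. Since $g(s_1)=\infty$ and $g(\infty)=r_1$, they are the inverses of the ratios $(r_j-r_1)/(r_2-r_1)$. So $R$ is arithmetic, a contradiction.

\smallskip
\textit{The case of even $n$.}
Number $S$ as in Proposition \ref{prop:even}, so that $f_*$ is the identity. By Proposition \ref{prop:families}, at every place $r$ and $s$ have the same clusters and the same numbers $a_A$. Put
\[
c_{ij}=\frac{s_i-s_j}{r_i-r_j}.
\]
By \eqref{eq:orders} and \eqref{eq:units}, all the ratios $c_{ij}/c_{kl}$ are algebraic. We show that $c_{ij}=c_{ik}$ for any distinct $i,j,k$.

Let $\lambda=(r_k-r_i)/(r_j-r_i)$. The identity $s_k-s_i=(s_j-s_i)+(s_k-s_j)$ reads
\[
\frac{c_{ik}}{c_{ij}}\,\lambda=1+\frac{c_{jk}}{c_{ij}}\,(\lambda-1).
\]
If $\lambda$ is transcendental, comparing coefficients gives $c_{ij}=c_{jk}=c_{ik}$. If $\lambda$ is algebraic, we use that $R$ is not arithmetic to choose $l$ with $(r_l-r_i)/(r_j-r_i)$ transcendental. Then $(r_l-r_i)/(r_k-r_i)$ is transcendental as well, and the previous case gives $c_{ij}=c_{il}=c_{ik}$.

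Hence all the $c_{ij}$ have a common value $c$, and $t\mapsto s_1+c(t-r_1)$ maps $R$ onto $S$.
\end{proof}

The theorem also shows that exceptional isomorphisms, if they exist, are scarce in each degree.

\begin{corollary}
Fix $n\geq3$, $d$ and $N$. Up to equivalence, there are finitely many pairs of inequivalent sets $R,S$ of cardinality $d$ for which there is an isomorphism $X_S\to X_R$ given, together with its inverse, by polynomials of degree at most $N$.
\end{corollary}

\begin{proof}
An affine change of coordinates arranges $r_1=s_1=0$ and $r_2=s_2=1$ without changing degrees. The pairs in question then form a constructible subset of $\CC^{2d-4}$. By Theorem \ref{thm:main}(1) all its points have algebraic coordinates. A countable constructible set is finite.
\end{proof}

\begin{remark}
The cases left open are those where $R$ is arithmetic and either $n$ is even and $d\geq3$, or $n$ and $d\geq5$ are both odd. For an arithmetic set the family used above has constant moduli, so its monodromy gives no information. Propositions \ref{prop:even} and \ref{prop:odd} still give an explicit finite list of candidates for $S$.
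\end{remark}

\begin{thebibliography}{DDMM23}

\bibitem[AS10]{AS10}
M.~Abouzaid and P.~Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. \textbf{14} (2010), 627--718.

\bibitem[AGV88]{AGV88}
V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko, \emph{Singularities of differentiable maps, Vol.~II}, Birkh\"auser, 1988.

\bibitem[Car80]{Car80}
J.~A. Carlson, \emph{Extensions of mixed Hodge structures}, in: Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers 1979, Sijthoff \& Noordhoff, 1980, 107--127.

\bibitem[CH26]{CH26}
M.~Chitayat and B.~Hajra, \emph{The isomorphism classes of the surfaces $x_1^{a_1}+x_2^{a_2}+x_3^{a_3}+1=0$}, arXiv:2605.07617.

\bibitem[Dai03]{Dai03}
D.~Daigle, \emph{On locally nilpotent derivations of $k[X_1,X_2,Y]/(\varphi(Y)-X_1X_2)$}, J. Pure Appl. Algebra \textbf{181} (2003), 181--208.

\bibitem[DDMM23]{DDMM23}
T.~Dokchitser, V.~Dokchitser, C.~Maistret and A.~Morgan, \emph{Arithmetic of hyperelliptic curves over local fields}, Math. Ann. \textbf{385} (2023), 1213--1322.

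\bibitem[DF14]{DF14}
A.~Dubouloz and D.~R. Finston, \emph{On exotic affine 3-spheres}, J. Algebraic Geom. \textbf{23} (2014), 445--469.

\bibitem[DP09]{DP09}
A.~Dubouloz and P.-M. Poloni, \emph{On a class of Danielewski surfaces in affine 3-space}, J. Algebra \textbf{321} (2009), 1797--1812.

\bibitem[EG91]{EG91}
Y.~Eliashberg and M.~Gromov, \emph{Convex symplectic manifolds}, Proc. Sympos. Pure Math. \textbf{52}, Part 2, Amer. Math. Soc., 1991, 135--162.

\bibitem[Evd26]{Evd26}
P.~Evdokimova, \emph{Isomorphism classes of multi Danielewski varieties}, arXiv:2607.12639.

\bibitem[KZ99]{KZ99}
S.~Kaliman and M.~Zaidenberg, \emph{Affine modifications and affine hypersurfaces with a very transitive automorphism group}, Transform. Groups \textbf{4} (1999), 53--95.

\bibitem[KS02]{KS02}
M.~Khovanov and P.~Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. \textbf{15} (2002), 203--271.

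\bibitem[ML01]{ML01}
L.~Makar-Limanov, \emph{On the group of automorphisms of a surface $x^ny=P(z)$}, Israel J. Math. \textbf{121} (2001), 113--123.

\bibitem[Pol11]{Pol11}
P.-M. Poloni, \emph{Classification(s) of Danielewski hypersurfaces}, Transform. Groups \textbf{16} (2011), 579--597.

\bibitem[Sei00]{Sei00}
P.~Seidel, \emph{Graded Lagrangian submanifolds}, Bull. Soc. Math. France \textbf{128} (2000), 103--149.

\bibitem[Sei08]{Sei08}
P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, Zurich Lectures in Advanced Mathematics, European Mathematical Society, 2008.

\bibitem[SS05]{SS05}
P.~Seidel and I.~Smith, \emph{The symplectic topology of Ramanujam's surface}, Comment. Math. Helv. \textbf{80} (2005), 859--881.

\end{thebibliography}

\end{document}
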